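# The limit operator criterion for Fredholmness by summing over scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Qian and Wang proved that a quasi-local operator on a uniformly locally finite metric space is invertible modulo ghosts if and only if its limit operators on afar galaxies are uniformly invertible. They also proved that, under Property A, it is Fredholm if and only if these limit operators are merely invertible. We give a short proof of both statements from the definitions. Under Property A, a positive quasi-local operator dominates, up to $\varepsilon$, the diagonal operator formed by its least eigenvalues on large balls. Adding these inequalities for $\varepsilon=\frac12,\frac14,\frac18,\dots$ gives the Fredholm criterion. This replaces the Lindner–Seidel construction, and it uses neither the compactness of ghosts nor the approximation of quasi-local operators by band operators.

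## 1. The theorem

Let $(X,d)$ be a metric space that is *uniformly locally finite*: its closed balls satisfy $\sup_x|B(x,R)|<\infty$ for every $R$. We assume that $X$ is infinite, the finite case being trivial, and fix $o\in X$. Write $P_Y$ for the projection of $\ell^2(X)$ onto $\ell^2(Y)$, and $T(x,y)=\langle T\delta_y,\delta_x\rangle$. Bounded functions on $X$ act as diagonal operators.

Two sets $Y,Y'\subset X$ are *$R$-separated* if $d(y,y')>R$ for all $y\in Y$ and $y'\in Y'$. A bounded operator $T$ is *quasi-local* if for every $\varepsilon>0$ there is $R>0$ such that $\|P_YTP_{Y'}\|\le\varepsilon$ for all $R$-separated $Y,Y'$. These operators form the C\*-algebra $C^*_{ql}(X)$. It contains the uniform Roe algebra $C^*_u(X)$, the norm closure of the operators whose entries vanish when $d(x,y)$ exceeds some constant. Both algebras contain the identity and the compact operators. An operator is a *ghost* if its matrix lies in $c_0(X\times X)$. Compact operators are ghosts.

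The space has *Property A* [Y] if for all $R,\eta>0$ there are $s>0$ and nonempty finite sets $A_x\subset B(x,s)\times\mathbb N$, for $x\in X$, such that
$$|A_x\triangle A_y|\le\eta\,|A_x\cap A_y|\qquad\text{whenever }d(x,y)\le R .$$

Fix any countably incomplete ultrafilter $\omega$ on a set $I$. Countable incompleteness means that there is a function $i\mapsto n(i)\in\mathbb N$ with $\lim_\omega n(i)=\infty$, and we fix one. "For almost all $i$" means for all $i$ in a member of $\omega$. The ultrapower $X^\omega$ consists of the classes $x=[x_i]$ of families in $X$, modulo equality for almost all $i$.

Two points $x,y\in X^\omega$ lie in the same *galaxy* if $\lim_\omega d(x_i,y_i)<\infty$. The galaxy of $x$ is *afar* if $\lim_\omega d(o,x_i)=\infty$. The *limit operator* of $T$ on an afar galaxy $G$ is the operator $T_G$ on $\ell^2(G)$ with matrix
$$T_G(x,y)=\lim_\omega T(x_i,y_i).$$

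**Theorem** ([GQW, Theorem 1]). *Let $\mathcal A$ be $C^*_u(X)$ or $C^*_{ql}(X)$, and let $T\in\mathcal A$.*

1. *$T$ is invertible modulo the ideal of ghosts in $\mathcal A$ if and only if $T_G$ is invertible for every afar galaxy $G$ and $\sup_G\|T_G^{-1}\|<\infty$.*
2. *If $X$ has Property A, then $T$ is Fredholm if and only if $T_G$ is invertible for every afar galaxy $G$.*

### Previous proofs

The Fredholm criterion with a uniform bound on the inverses is due to Rabinovich, Roch and Silbermann [RRS] for $\mathbb Z^N$, and to Roe [R] for exact groups. Lindner and Seidel [LS] solved the long-standing problem of removing the bound for $\mathbb Z^N$. Špakula and Willett [SW] extended their result to spaces with Property A, using the limit operators at all points of $\beta X\setminus X$. The papers [LS, SW] also treat vector-valued $\ell^p$ spaces, which we do not consider. The theorem above covers quasi-local operators and needs only the limit operators seen by one ultrafilter $\omega$.

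The difficulty is in part (2). Its proof in [GQW] combines part (1) with five ingredients:

* **(a)** the equality $C^*_{ql}(X)=C^*_u(X)$ under Property A, due to Špakula and Zhang [SZ], with a more direct proof by Ozawa [O];
* **(b)** the compactness of ghosts in $C^*_u(X)$ under Property A;
* **(c)** the localization of lower norms [SW, Proposition 7.6], which is then transferred to limit operators;
* **(d)** the Lindner–Seidel construction of nested sets, descending through the scales;
* **(e)** a saturation argument that makes one limit operator out of a sequence of them.

Other extensions, such as [HS], also follow the Lindner–Seidel scheme. A different route, for $C^*_u(X)$ and the full boundary $\beta X\setminus X$, is due to Austin and Zhang [AZ]. It approximates by second countable groupoids and applies the invertibility theorems of Exel [E] and Nistor–Prudhon, which rest on the generalized Effros–Hahn theorem. In their own discussion of the Hilbert space case, Špakula and Willett remarked that they knew no short proof that the uniform bound is unnecessary [SW, Appendix C].

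### What is new

The contribution is the proof of (2). The localization in (c) says that at each scale *some* small set nearly realizes the lower norm. These sets may lie far apart for different scales, and (d) serves to align them. We instead state localization as an operator inequality that keeps track of every ball (Lemma 2). Such inequalities can be added, so nothing has to be aligned. To my knowledge this argument is new.

Lemma 2 takes the place of (c) and is proved directly from Yu's definition. Ingredients (a), (b), (d) and (e) are not needed. Beyond elementary operator theory, we use only Atkinson's theorem and *spectral permanence*: an injective unital \*-homomorphism of C\*-algebras maps non-invertible elements to non-invertible elements.

Part (1) follows the usual C\*-algebraic argument, as in [GQW]. We carry it out on matrix entries, which avoids ultrapowers of Hilbert spaces.

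## 2. Limit operators and part (1)

Choose a representative $(z_i)$ of each $z\in X^\omega$. For a finite set $F\subset X^\omega$, put $F_i=\{z_i:z\in F\}$. The map $z\mapsto z_i$ is a bijection $F\to F_i$ for almost all $i$. We need one observation about balls.

> **(B)** For $x\in X^\omega$ and $R>0$, there is a finite subset $F$ of the galaxy of $x$ such that $F_i=B(x_i,R)$ for almost all $i$.

Indeed, $|B(x_i,R)|$ is bounded, so it equals a constant $m$ for almost all $i$. Enumerate these balls as $\{z_i^1,\dots,z_i^m\}$ and take $F=\{[z_i^1],\dots,[z_i^m]\}$.

**Lemma 1.** *For each afar galaxy $G$, the map $T\mapsto T_G$ is a unital \*-homomorphism $C^*_{ql}(X)\to B(\ell^2(G))$. A quasi-local operator $T$ is a ghost if and only if $T_G=0$ for every afar $G$.*

*Proof.* Each finite square submatrix of $T_G$ is a limit of submatrices of $T$, so $T_G$ is bounded with $\|T_G\|\le\|T\|$. The map is clearly linear, unital and \*-preserving.

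Let $S,T$ be quasi-local, let $x,y\in G$, and let $\varepsilon>0$. Choose $R$ for $T$ and $\varepsilon$ as in the definition of quasi-locality. By (B), every sufficiently large finite $F\subset G$ satisfies $F_i\supset B(y_i,R)$ for almost all $i$. For such $F$ and almost all $i$,
$$\Big|(ST)(x_i,y_i)-\sum_{z\in F}S(x_i,z_i)T(z_i,y_i)\Big|=\big|\langle S(1-P_{F_i})T\delta_{y_i},\delta_{x_i}\rangle\big|\le\varepsilon\|S\|.$$
Take the limit along $\omega$, then let $F$ increase to $G$, and then let $\varepsilon\to0$. This gives $(ST)_G=S_GT_G$.

If $x$ lies in an afar galaxy, then $x_i$ leaves every finite set along $\omega$. Hence all limit operators of a ghost vanish.

If $T$ is not a ghost, then for some $\varepsilon>0$ infinitely many pairs $(p,q)$ satisfy $|T(p,q)|>\varepsilon$. By quasi-locality, $d(p,q)$ is bounded on these pairs. Since balls are finite, we can choose such pairs $(p_n,q_n)$ with $d(o,p_n)\ge n$. Then $x=[p_{n(i)}]$ and $y=[q_{n(i)}]$ lie in the same afar galaxy $G$, and $|T_G(x,y)|\ge\varepsilon$. ∎

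**Proof of part (1).** By Lemma 1, the ghosts in $\mathcal A$ form a closed ideal $\mathcal J$, and $T\mapsto\bigoplus_GT_G$ induces an injective unital \*-homomorphism on $\mathcal A/\mathcal J$. By spectral permanence, $T$ is invertible modulo $\mathcal J$ if and only if $\bigoplus_GT_G$ is invertible. This holds exactly when all $T_G$ are invertible with uniformly bounded inverses. ∎

## 3. An operator inequality

For an operator $0\le H\le1$ on $\ell^2(X)$ and $r>0$, define
$$\lambda_r(x)=\min\{\langle Hu,u\rangle:\ \|u\|=1,\ \operatorname{supp}u\subset B(x,r)\}\in[0,1].$$
Thus $\lambda_r(x)$ is the least eigenvalue of the finite matrix $(H(y,z))_{y,z\in B(x,r)}$.

**Lemma 2.** *Suppose that $X$ has Property A and that $0\le H\le 1$ is quasi-local. For every $\varepsilon>0$ there is $r>0$ such that, as operators on $\ell^2(X)$,*
$$H\ \ge\ \lambda_r-\varepsilon .$$

The tools in the proof are familiar. Cutting a vector into separated bounded pieces is metric sparsification [CTWY, BNSWW], which also underlies the localization in [LS, SW]. We obtain the pieces by Broder's random ordering trick [B]. Averaging over signs is used for quasi-local operators in [ST, O]. The inequality itself is in the spirit of IMS localization for Schrödinger operators.

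*Proof.* Put $\delta=\varepsilon/4$. Choose $R$ such that $\|P_YHP_{Y'}\|\le\delta$ for all $R$-separated $Y,Y'$, and let $N=\sup_x|B(x,R)|$. Take $s$ and $(A_x)$ from Property A for $R$ and $\eta=\delta^2/N$. Put $r=2s$ and $K=H-\lambda_r$, so that $\|K\|\le1$. It suffices to show that $\langle Kv,v\rangle\ge-4\delta$ for every unit vector $v$ with finite support $V$.

*Cutting $v$ into pieces.* Order the finite set $\bigcup_{x\in V}A_x$ uniformly at random, and colour each $x\in V$ by the first element of $A_x$. Two points $x,y$ receive different colours only if the first element of $A_x\cup A_y$ lies in $A_x\triangle A_y$. When $d(x,y)\le R$, this has probability at most $\delta^2/N$.

Let $Z$ be the set of $x\in V$ such that all points of $V\cap B(x,R)$ have the colour of $x$. Each $x\in V$ lies outside $Z$ with probability at most $\delta^2$, so $\mathbb E\|v-P_Zv\|^2\le\delta^2$. Fix an ordering for which $w=P_Zv$ satisfies $\|v-w\|\le\delta$.

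Let $Z_1,\dots,Z_m$ be the colour classes of $Z$, and put $w_j=P_{Z_j}v$. By the definition of $Z$, the classes are pairwise $R$-separated. All points of colour $(z,k)$ lie in $B(z,s)$, so $Z_j\subset B(x,r)$ for *every* $x\in Z_j$. Therefore
$$\langle Hw_j,w_j\rangle\ \ge\ \max_{x\in Z_j}\lambda_r(x)\,\|w_j\|^2\ \ge\ \langle\lambda_rw_j,w_j\rangle ,$$
that is, $\langle Kw_j,w_j\rangle\ge0$.

*Reassembling the pieces.* As $u=\sum_j\pm w_j$ runs over all choices of signs, the average of $\langle Ku,u\rangle$ is $\sum_j\langle Kw_j,w_j\rangle\ge0$. Choose signs for which $\langle Ku,u\rangle\ge0$, and group the pieces by sign to write $u=a-b$ and $w=a+b$. The supports of $a$ and $b$ are $R$-separated, so $\langle\lambda_ra,b\rangle=0$ and $\|a\|^2+\|b\|^2\le1$. Hence
$$\langle Kw,w\rangle=\langle Ku,u\rangle+4\operatorname{Re}\langle Ha,b\rangle\ \ge\ -4\delta\|a\|\|b\|\ \ge\ -2\delta .$$
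Finally, $\langle Kv,v\rangle\ge\langle Kw,w\rangle-2\|v-w\|\ge-4\delta$. ∎

## 4. Proof of part (2)

Suppose that $T$ is Fredholm. By Atkinson's theorem and spectral permanence, it is invertible in $\mathcal A$ modulo the compact operators. These are ghosts, so every $T_G$ is invertible by part (1).

Conversely, suppose that every $T_G$ is invertible, and scale so that $\|T\|\le1$. Let $H$ be either $T^*T$ or $TT^*$. By Lemma 1, every $H_G$ is positive and invertible. It suffices to prove that $H$ is Fredholm, since then $T$ is both left and right invertible modulo the compact operators.

By Lemma 2, choose radii $r_k$ with $H\ge\lambda_{r_k}-2^{-k}$ for $k=1,2,\dots$. Adding the first $n$ of these inequalities gives
$$nH\ \ge\ g_n-1,\qquad\text{where } g_n=\lambda_{r_1}+\dots+\lambda_{r_n}.$$
Put $E_n=\{p\in X:g_n(p)<2\}$. Since $g_n\ge0$, we obtain
$$nH+2P_{E_n}\ \ge\ 1 .$$
If some $E_n$ is finite, then $nH$ is a finite rank perturbation of an invertible operator, and we are done.

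Suppose instead that every $E_n$ is infinite. Choose $p_n\in E_n$ with $d(o,p_n)\ge n$, and put $x_i=p_{n(i)}$. The galaxy $G$ of $[x_i]$ is afar, so $H_G\ge c$ for some $c>0$.

Given $r>0$, take $F\subset G$ as in (B), with $F_i=B(x_i,r)$ for almost all $i$. For almost all $i$, the number $\lambda_r(x_i)$ is the least eigenvalue of $(H(y_i,z_i))_{y,z\in F}$. These matrices have a fixed size and converge along $\omega$ to a compression of $H_G$. Hence
$$\lim_\omega\lambda_r(x_i)\ge c\qquad\text{for every }r>0 .$$
On the other hand, for each fixed $m$ and almost all $i$ we have $n(i)\ge m$, and so $g_m(x_i)\le g_{n(i)}(p_{n(i)})<2$. Therefore
$$mc\ \le\ \lim_\omega g_m(x_i)\ \le\ 2\qquad\text{for every }m,$$
which is impossible. ∎

**Remark.** Ingredient (b) of the earlier proof now follows as a consequence. Applying part (2) to $T-z$ for $z\in\mathbb C$ gives $\sigma_{\rm ess}(T)=\bigcup_G\sigma(T_G)$. Applying this to $T^*T$ gives $\|T\|_{\rm ess}=\max_G\|T_G\|$. In particular, quasi-local ghosts on a space with Property A are compact.

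## References

[AZ] K. Austin and J. Zhang, *Limit operator theory for groupoids*, arXiv:1903.08442.

[B] A. Z. Broder, *On the resemblance and containment of documents*, Proc. Compression and Complexity of Sequences 1997, IEEE, 21–29.

[BNSWW] J. Brodzki, G. A. Niblo, J. Špakula, R. Willett and N. Wright, *Uniform local amenability*, J. Noncommut. Geom. 7 (2013), 583–603.

[CTWY] X. Chen, R. Tessera, X. Wang and G. Yu, *Metric sparsification and operator norm localization*, Adv. Math. 218 (2008), 1496–1511.

[E] R. Exel, *Invertibility in groupoid C\*-algebras*, arXiv:1302.1728.

[GQW] L. Guo, J. Qian and Q. Wang, *A nonstandard analysis approach to limit operators and Fredholmness in Roe-like algebras*, Bull. London Math. Soc. 58 (2026), e70534; arXiv:2412.08130.

[HS] R. Hagger and C. Seifert, *Limit operators techniques on general metric measure spaces of bounded geometry*, arXiv:1908.01985.

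[LS] M. Lindner and M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014), 901–917; arXiv:1401.1300.

[O] N. Ozawa, *Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras*, arXiv:2310.03677.

[R] J. Roe, *Band-dominated Fredholm operators on discrete groups*, Integral Equations Operator Theory 51 (2005), 411–416.

[RRS] V. Rabinovich, S. Roch and B. Silbermann, *Limit Operators and Their Applications in Operator Theory*, Birkhäuser, 2004.

[ST] J. Špakula and A. Tikuisis, *Relative commutant pictures of Roe algebras*, Comm. Math. Phys. 365 (2019), 1019–1048.

[SW] J. Špakula and R. Willett, *A metric approach to limit operators*, Trans. Amer. Math. Soc. 369 (2017), 263–308; arXiv:1408.0678.

[SZ] J. Špakula and J. Zhang, *Quasi-locality and Property A*, J. Funct. Anal. 278 (2020), 108299.

[Y] G. Yu, *The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space*, Invent. Math. 139 (2000), 201–240.
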